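# On the zeros of the characters of a reductive $p$-adic group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Throughout, $K$ is a nonarchimedean local field of arbitrary characteristic, $\mathcal O$ is its valuation ring, $\varpi$ is a uniformizer and $\mathbf F_q$ is the residue field, of characteristic $p$. We fix a split connected reductive group $G$ over $\mathcal O$ and a Borel subgroup $B$. The letter $V$ stands for an irreducible admissible complex representation of $G(K)$. Its character $\phi_V$ is a locally constant function on the set $G(K)_{rs}$ of regular semisimple elements [H]. Let $G(K)_{ell}$ be the set of elliptic elements of $G(K)_{rs}$, that is, those lying in no proper parabolic subgroup defined over $K$.

By a theorem of Burnside [Bu], an irreducible character of a finite group which has no zero is of degree $1$. The same is true for compact groups and for linear algebraic groups in characteristic zero, see [Se]. It is false for $G(K)$: Rodier [R] showed that the Steinberg character never vanishes. In this paper we determine what replaces Burnside's theorem for $G(K)$.

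A *generalized Steinberg representation* is an irreducible subquotient of $C^\infty(B(K)\backslash G(K))$. A *twist* of $V$ is its tensor product with a smooth one dimensional representation. We show:

(a) *If $p$ is good for $G$, then $\phi_V$ has no zero on $G(K)_{ell}$ if and only if $V$ is a twist of a generalized Steinberg representation* (see Theorem 5.4). In particular, for almost simple $G$, a unitary $V$ whose character has no zero is one dimensional or a twist of the Steinberg representation (see Corollary 5.6).

(b) *For any $p$, if $\phi_V$ has no zero on $G(K)_{ell}$, then $V$ is a twist of a unipotent representation*, provided that $q>2$ when $G$ has a factor of type $G_2$ (see Theorem 4.2). If moreover $V$ is square integrable, $K$ has characteristic zero and $q>3$, then $V$ is a twist of the Steinberg representation (see Theorem 6.1).

Recall that every prime is good in type $A$, that odd primes are good for classical groups, and that $p\ge7$ is always good. In (a) nothing is assumed about the depth of $V$ or the size of $q$, and no construction of supercuspidal representations is used. If $G$ has no factor of type $A_n$, $B_2$ or $D_4$, the zeros in (a) can be found among three elements which do not depend on $V$. We do not prove (a) for bad $p$. For groups which are not split, the statement of (a) can fail, see 6.3.

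For $GL_n$, (a) can be deduced from Burnside's theorem, the classification of elliptic representations and the Jacquet–Langlands correspondence. We know of no earlier result of this kind for general $G$. The Steinberg character, and the characters of unipotent representations, are computed at very regular elements in [KL1], [KL2]. In [CO], for large $q$, the unipotent representations are recognized among supercuspidal ones by their values at such elements. For finite groups of Lie type, the use of two maximal tori to force a character to be unipotent goes back to [MSW], and it is applied to zeros of characters in [MNO].

**1.2.** Let $\tilde G=H_1\times\dots\times H_r\to G$ be the simply connected covering of the derived group of $G$, with each $H_i$ almost simple. We call the $H_i$ the *factors* of $G$, and we view $V$ also as a representation of $\tilde G(K)$. Let $k$ be an algebraic closure of $\mathbf F_q$ and let $\mathrm{Fr}$ denote Frobenius maps.

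Let $H$ be a factor, with split maximal torus $T_H$ and Weyl group $W$. A maximal torus of $H_k$ has *type* $w\in W$ if it equals $xT_Hx^{-1}$ where $x^{-1}\mathrm{Fr}(x)$ represents $w$. Every maximal torus defined over $\mathbf F_q$ has a type, unique up to conjugacy.

An element $t\in H(\mathcal O)$ is *very regular of type $w$* if its reduction $\bar t$ is a regular element of a maximal torus of type $w$. These are compact very regular elements in the sense of [KL1]. If $w$ has no eigenvalue $1$, then $\bar t$ lies in no proper parabolic subgroup defined over $\mathbf F_q$. Since parabolic subgroups over $K$ extend to $\mathcal O$, the element $t$ is then elliptic.

Let $\mathcal B$ be the reduced building of $G(K)$ and let $C$ be a chamber. For a facet $F$, let $P_F$ be the parahoric subgroup, $U_F$ its pro-unipotent radical and $\bar P_F=P_F/U_F$. Adapting a term of [GR], we call $u\in U_C$ *affine generic* if its image in $\bar P_F$ is regular unipotent for every facet $F\subset\bar C$. An example is the product of the root elements $x_a(1)$ over all simple affine roots $a$. The condition is open, so there are affine generic elements in $G(K)_{rs}$.

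**1.3.** *Notation.* Let $T\subset B$ be a split maximal torus, $Y$ its group of cocharacters and $Y'\subset Y$ the coroot lattice. Let $G(K)'$ be the image of $\tilde G(K)$. We have $G(K)=T(K)G(K)'$ and
$$G(K)/G(K)'=K^*\otimes(Y/Y')=(\mathcal O^*\otimes (Y/Y'))\times(Y/Y').$$
The first factor is the cokernel of $\tilde G(\mathcal O)\to G(\mathcal O)$. Hence every smooth character of that cokernel extends to $G(K)$.

We set $G(K)^0=T(\mathcal O)G(K)'$, so that $G(K)/G(K)^0=Y/Y'$. Each $G(K)^0$-orbit in $\mathcal B$ meets $\bar C$ exactly once. The stabilizer of a facet $F$ in $G(K)^0$ is $P_F$, and it fixes $F$ pointwise.

## 2. Two conjugacy classes in the Weyl group

**2.1.** In this section and the next we fix a factor $H$. Let $R$ be its root system and let $Y_{sc}\subset Y_{ad}$ be the lattices of coroots and of coweights. If $\xi$ is a homomorphism from $Y_{sc}$ to an abelian group, let $R_\xi$ be the set of roots whose coroots lie in the kernel of $\xi$. This is a root subsystem, and it is proper if $\xi$ is nontrivial. Let $W_\xi$ be the group generated by the reflections in $R_\xi$.

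We say that $H$ is *of the first kind* if it has type $A_n$, $B_2=C_2$ or $D_4$, and *of the second kind* otherwise. Let $c\in W$ be a Coxeter element. For $H$ of the second kind we choose another element $c'\in W$ as follows.

- In types $B_n,C_n$ ($n\ge3$), $c$ is a negative $n$-cycle. We let $c'$ have negative cycles of lengths $n-1,1$.
- In type $D_n$ ($n\ge5$), $c$ has negative cycles of lengths $n-1,1$. We let $c'$ have negative cycles of lengths $n-2,2$.
- In types $G_2,F_4,E_6,E_7,E_8$, $c$ has order $6,12,12,18,30$ respectively. We let $c'$ be a regular element of order $3,8,9,14,24$ respectively.

Neither $c$ nor $c'$ has eigenvalue $1$. In the exceptional types we use the following facts from [Sp]. If $w\in\{c,c'\}$ has order $d$, then each primitive $d$-th root of $1$ is a simple eigenvalue of $w$, and its eigenvector lies on no root hyperplane. Moreover all orbits of $w$ on $R$ have $d$ elements.

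**Lemma 2.2.** *Let $\xi$ be nontrivial and assume that $c(R_\xi)=R_\xi$.*

(a) *If $H$ is of the second kind, the coset $W_\xi c$ contains no conjugate of $c'$.*

(b) *If $H$ is of the first kind, there is a subgroup $\Lambda$ with $Y_{sc}\subset\Lambda\subsetneq Y_{ad}$ which contains every coweight fixed by an element of $W_\xi c$.*

*Proof.* We prove (a). Suppose that $c''\in W_\xi c$ is conjugate to $c'$. Then $c''(R_\xi)=R_\xi$, and $R_\xi\ne\emptyset$ since $c''\neq c$.

Assume first that $R$ is classical, with the usual coordinates $e_i$. The group generated by $c,c''$ is transitive on the $n$ coordinate axes and contains an element with cycles of lengths $n-1,1$. It is therefore doubly transitive. Since $c$ and $c''$ permute the axes differently, $R_\xi$ contains a root $\pm e_i\pm e_j$ for some pair $i\ne j$, hence for every pair.

In types $B_n,C_n$ the numbers of negative cycles of $c$ and $c''$ have different parities, so $W_\xi\not\subset W(D_n)$. Thus $R_\xi$ contains a root proportional to some $e_i$, hence to each $e_i$. Then $W_\xi$ contains all sign changes and $R_\xi=R$, a contradiction.

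In type $D_n$, since $R_\xi\ne R$, each pair $\{i,j\}$ supports exactly two roots of $R_\xi$. After changing signs of coordinates we have $e_1-e_j\in R_\xi$ for all $j>1$, so that $R_\xi=\{e_i-e_j\}$. Then $\sum e_i$ is an eigenvector of $c''$. This is impossible, because a negative $2$-cycle has no real eigenvector.

In types $E_6,E_7,E_8$ the number $\sharp R_\xi$ is divisible by $36,126,120$ respectively. A proper subsystem of $E_6$ has $40$ roots or at most $32$. A proper subsystem of $E_7$ has fewer than $126$ roots. A proper subsystem of $E_8$ has $128$ or $126$ roots, or at most $112$. In each case we have a contradiction.

In type $F_4$ (resp. $G_2$) the number of roots of $R_\xi$ of a given length is divisible by $24$ (resp. $6$). Hence $R_\xi$ consists of all roots of one length. Then $W_\xi$ is normal and the image of $c$ in $W/W_\xi$ has order $3$ (resp. $2$). But $c''$ has order $8$ (resp. $3$). This proves (a).

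We prove (b). In type $A_{n-1}$ let $c$ be the translation $i\mapsto i+1$ of $\mathbf Z/n$. The subsystem $R_\xi$ is given by a translation invariant equivalence relation, that is, by congruence modulo a divisor $d>1$ of $n$. All cycles of an element of $W_\xi c$ therefore have length divisible by $d$. A fixed coweight is represented by a vector of $\mathbf Z^n$ which is constant on these cycles. We take for $\Lambda$ the set of classes of vectors whose coordinate sum is divisible by $d$.

In type $C_2$ the long roots form one $c$-orbit, and their coroots generate $Y_{sc}=\mathbf Z^2$. So $R_\xi$ has no long root, and every element of $W_\xi c$ has a negative cycle. A coweight fixed by such an element has a zero coordinate, hence lies in $\mathbf Z^2$. We take $\Lambda=Y_{sc}$.

In type $D_4$ we may assume that $-c$ permutes $e_1,e_2,e_3$ cyclically and fixes $e_4$. With $i\neq j$ running over $\{1,2,3\}$, the $c$-orbits on $R$ are
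$$\{e_i-e_j\},\qquad\{\pm(e_i+e_j)\},\qquad\{\pm(e_i+e_4)\},\qquad\{\pm(e_i-e_4)\}.$$
Any two of the last three generate the root lattice, so $R_\xi$ contains at most one of them. Hence $R_\xi$ is orthogonal to one of the weights $e_4$, $(e_1+e_2+e_3\pm e_4)/2$; call it $\omega$. Every element of $W_\xi c$ sends $\omega$ to $-\omega$, so its fixed coweights are orthogonal to $\omega$. We take $\Lambda=\{\lambda\in Y_{ad};\langle\lambda,\omega\rangle\in\mathbf Z\}$. This is proper because $\omega$ is not in the root lattice. $\square$

**Lemma 2.3.** *Assume that $q>2$ if $H$ has type $G_2$. Then $H(\mathcal O)$ contains very regular elements of type $c$ and, if $H$ is of the second kind, of type $c'$.*

*Proof.* Since $H(\mathcal O)\to H(\mathbf F_q)$ is surjective, it suffices to find regular rational points in the corresponding tori.

In type $A_{n-1}$ take a generator of the norm one subgroup of $\mathbf F_{q^n}^*$. Its order exceeds $q^{n-1}$, so it lies in no proper subfield.

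In the other classical types consider first the symplectic or special orthogonal group. A negative cycle of length $m$ contributes to the torus the cyclic group of order $q^m+1$ in $\mathbf F_{q^{2m}}^*$. At an element $x$ of this group, the corresponding characters $\pm e_i$ take the values $x^{q^l}$, $0\le l<2m$. For each cycle let $x$ be a generator in type $C_n$ ($n\geq 2$), and the square of a generator in types $B_n$ ($n\ge3$) and $D_n$. In the latter cases the resulting element is a square, so it lifts to a rational point of the spin group.

If $m\ge2$, then $x$ has degree $2m$ over $\mathbf F_q$. Indeed, its order is at least $(q^m+1)/2>2$, so $x\notin\mathbf F_{q^m}$. A proper intermediate field not contained in $\mathbf F_{q^m}$ can exist only if $m\ge3$, and it has at most $q^{2m/3}\le q^m/2$ elements, so it does not contain $x$ either. If $m=1$, then $x\ne1$, and $x^2\neq1$ in type $C$. When there are two cycles, their lengths are distinct. It follows that no root takes the value $1$ on our element.

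In the exceptional types let $w\in\{c,c'\}$ have order $d$. Since $d\geq3$ and $(q,d)\ne(2,6)$, Zsigmondy's theorem gives a prime $\ell$ modulo which $q$ has order $d$. As $\ell\equiv1\pmod d$, this prime does not divide $\sharp W$. Let $\zeta\in\mathbf Z_\ell$ be the primitive $d$-th root of $1$ congruent to $q^{-1}$, and let $v$ generate the $\zeta$-eigenspace of $w$ on $\mathbf Z_\ell\otimes Y_{sc}$. Then $v$ modulo $\ell$ defines a rational point of order $\ell$ in a torus of type $w$.

Suppose that $\ell$ divides $\langle v,\alpha\rangle$ for some root $\alpha$. The group $W_1$ generated by the reflections in the roots $w^j\alpha$ is normalized by $w$ and fixes $v$ modulo $\ell$. Hence $\sum_{x\in W_1}xv$ is a nonzero $\zeta$-eigenvector on the hyperplane of $\alpha$, contrary to 2.1. So our point is regular. $\square$

## 3. Representations of $H(\mathcal O)$: very regular elements

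**3.1.** Let $\mathcal H=\mathcal H_0=H(\mathcal O)$ and let $\mathcal H_n$ be the kernel of reduction modulo $\varpi^n$. The *level* of a smooth irreducible representation $\tau$ of $\mathcal H$ is the least $n\ge0$ such that $\tau$ is trivial on $\mathcal H_{n+1}$. We call $\tau$ *unipotent* if it has level $0$ and is unipotent as a representation of $H(\mathbf F_q)$.

The adjoint group $H_{ad}(K)$ acts on $H(K)$ by conjugation. For $g\in H_{ad}(K)$, let ${}^g\tau'$ be the representation $h\mapsto\tau'(g^{-1}hg)$ of $g\mathcal Hg^{-1}$. We say that $g$ *intertwines $\tau'$ with $\tau$* if
$$\mathrm{Hom}_{\mathcal H\cap g\mathcal Hg^{-1}}({}^g\tau',\tau)\ne0.$$
Let $\kappa:H_{ad}(K)\to Y_{ad}/Y_{sc}$ be the surjective homomorphism which is trivial on $H_{ad}(\mathcal O)$ and sends $\lambda(\varpi)$ to the class of $\lambda$.

**Proposition 3.2.** *Let $\tau$ be an irreducible representation of $\mathcal H$ which is not unipotent and which has nonzero trace at some very regular element of type $w$. There is a nontrivial $\xi$ as in 2.1, with $w(R_\xi)=R_\xi$, having the following property. Let $\tau'$ be any irreducible representation of $\mathcal H$ with nonzero trace at some very regular element of type $w'$, and let $g\in H_{ad}(K)$ intertwine $\tau'$ with $\tau$. Then*

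(a) *$W_\xi w$ contains a conjugate of $w'$;*

(b) *$\kappa(g)$ is the class of a coweight fixed by some element of $W_\xi w$.*

The proof occupies 3.3–3.5. It refines, at a hyperspecial point, the argument of [MP] that minimal $K$-types of an irreducible representation are associate.

**3.3.** Let $\tau$ be any irreducible representation of $\mathcal H$ with $\mathrm{tr}(t,\tau)\ne0$, where $t$ is very regular of type $w$. Let $S$ be the maximal torus containing $\bar t$. For each $n$ at least equal to the level of $\tau$ we define an orbit $\Omega_n(\tau)$.

Suppose that $n\ge1$. Let $\mathfrak h$ be the Lie algebra of $H_k$. We have $\mathcal H_n/\mathcal H_{n+1}=\mathfrak h(\mathbf F_q)$. Using a nontrivial character of $\mathbf F_q$, we identify the characters of this group with the points of $\mathfrak h^*(\mathbf F_q)$. Those occurring in $\tau$ form a single $H(\mathbf F_q)$-orbit $\Omega_n(\tau)$. It equals $\{0\}$ exactly when $n$ exceeds the level.

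The element $t$ permutes the $\mathcal H_n$-isotypic components of $\tau$. Its trace is nonzero, so it fixes some $X_0\in\Omega_n(\tau)$. Since $\alpha(\bar t)\ne1$ for every root $\alpha$ of $S$, the form $X_0$ vanishes on all root spaces. Thus $X_0$ is fixed by $S$. (This is the dual form of the conjugation argument in [KL1, 5.2].)

Suppose that $n=0$. Let $H^*$ be the dual group over $\mathbf F_q$; it has Weyl group $W$, character lattice $Y_{sc}$, and the coroots of $H$ as roots. We use the following facts, see [Bo, §11]. The irreducible representations of $H(\mathbf F_q)$ are partitioned into rational Lusztig series, indexed by the semisimple conjugacy classes of $H^*(\mathbf F_q)$. Parabolic induction from a Levi subgroup $L$ carries the series of $s\in L^*(\mathbf F_q)$ into the series of $s\in H^*(\mathbf F_q)$.

Let $\Omega_0(\tau)$ be the class attached to $\tau$. By [DL, 7.6],
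$$\mathrm{tr}(\bar t,\tau)=\sum_\theta\theta(\bar t)\langle\tau,R_S^\theta\rangle.$$
So $\tau$ occurs in some $R_S^\theta$. Hence some $X_0\in\Omega_0(\tau)$ lies in a torus dual to $S$, which again has type $w$. In both cases we have shown:

(a) *some point $X_0\in\Omega_n(\tau)$ is fixed by a maximal torus of type $w$.*

Here and below the tori are in $H_k$ if $n\ge1$, and in $H^*$, acting by conjugation, if $n=0$.

Now assume that $\tau$ is not unipotent and that $n$ is its level. We identify the torus in (a) with the split torus by an element $x$ as in 1.2. If $n\ge1$, define $\xi:Y_{sc}\to k$ by $\xi(y)=X_0(dy(1))$. If $n=0$, let $\xi:Y_{sc}\to k^*$ be evaluation at $X_0$. In both cases $\xi$ is nontrivial and $w(R_\xi)=R_\xi$.

Let $Z$ be the identity component of the reduced stabilizer of $X_0$. It is generated by the torus in (a) and the root subgroups which it contains. These are the root subgroups indexed by $R_\xi$. For $n=0$ this is clear. For $n\ge1$, the only change which $\mathrm{Ad}(x_\alpha(a))$ makes in the $\mathrm{Lie}(S)$-components of a Chevalley basis is to add $\pm a\,d\check\alpha(1)$ to the root vector of $-\alpha$. So the root subgroup of $\alpha$ fixes $X_0$ exactly when $\xi(\check\alpha)=0$. Thus $Z$ is reductive with Weyl group $W_\xi$.

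A maximal torus which is defined over $\mathbf F_q$ and fixes $X_0$ is the conjugate of the torus in (a) by some $z\in Z$. The element $(zx)^{-1}\mathrm{Fr}(zx)$ represents an element of $W_\xi w$. Since $\Omega_n(\tau)$ is a single orbit of the group of rational points, we obtain:

(b) *if a maximal torus defined over $\mathbf F_q$ fixes a point of $\Omega_n(\tau)$, then its type is conjugate to an element of $W_\xi w$.*

The next lemma is a special case of [BMRT, Theorem 3.3]; we include its short proof. Let $\mu$ be a cocharacter of $H_{ad}$ over $\mathbf F_q$. Let $L$ be its centralizer in $H_k$, and let $N^+,N^-$ be the unipotent groups on which it has positive and negative weights. Thus $\mathfrak h=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$. For $X\in\mathfrak h^*$ let $X_L$ be its component of weight zero.

**Lemma 3.4.** *Let $X\in\mathfrak h^*(\mathbf F_q)$ be fixed by a maximal torus and vanish on $\mathfrak n^-$ or on $\mathfrak n^+$. Then $X$ and $X_L$ are conjugate under $H(\mathbf F_q)$.*

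*Proof.* By symmetry we may assume that $X$ vanishes on $\mathfrak n^-$. Then its $\mu$-weights are $\le0$, and $X_L=\lim_{a\to\infty}\mu(a)X$. The orbit of $X$ under a Borel subgroup containing the given torus is an orbit of a unipotent group, so it is closed. Since the flag variety is complete, the $H_k$-orbit of $X$ is closed. Hence it contains $X_L$.

The subset $N^-LN^+\cdot X_L$ of this orbit is open, is stable under $\mu(k^*)$ and contains $X_L$. So it contains $X$, and $u^{-1}X\in LN^+\cdot X_L$ for some $u\in N^-$. The element $u^{-1}X$ has weights $\le0$, with zero component $X_L$, while all elements of $LN^+\cdot X_L$ have weights $\ge0$. Thus $u^{-1}X=X_L$.

The stabilizer of $X_L$ in $N^-$ is contracted to $1$ by $\mu$, so it is connected. By Lang's theorem $u$ can be chosen in $N^-(\mathbf F_q)$. $\square$

**3.5.** We prove Proposition 3.2, with $\xi$ as in 3.3. By the Cartan decomposition $g=\mu(\varpi)g_0$, where $g_0\in H_{ad}(\mathcal O)$ and $\mu$ is an $H_{ad}(\mathcal O)$-conjugate of some $\lambda\in Y_{ad}$. Then $\kappa(g)$ is the class of $\lambda$. Replacing $\tau'$ by ${}^{g_0}\tau'$, we may assume that $g=\mu(\varpi)$.

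The groups $L,N^\pm$ attached to $\mu$ are now defined over $\mathcal O$. The element $g$ centralizes $L(\mathcal O)$, and for $n\ge0$ we have
$$g^{-1}(N^-(\mathcal O)\cap\mathcal H_n)g\subset\mathcal H_{n+1},\qquad g(N^+(\mathcal O)\cap\mathcal H_n)g^{-1}\subset\mathcal H_{n+1}.\tag{$*$}$$
Let $n$ be the larger of the levels of $\tau,\tau'$. We show:

(a) *$\Omega_n(\tau)=\Omega_n(\tau')$, and some point of this orbit is fixed by a maximal torus of $L_k$ (of $L^*$, if $n=0$) defined over $\mathbf F_q$.*

Suppose that $n\ge1$. Restrict a nonzero intertwining map to $\mathcal H_n\cap g\mathcal H_ng^{-1}$. We find $X\in\Omega_n(\tau)$ and $X'\in\Omega_n(\tau')$ such that the character $X$ agrees on this group with the $g$-conjugate of $X'$. By $(*)$, $X$ vanishes on $\mathfrak n^-$ and $X'$ vanishes on $\mathfrak n^+$. Since $g$ centralizes $L(\mathcal O)$, we have $X_L=X'_L$. By 3.3(a) and Lemma 3.4, this element lies in both orbits.

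The stabilizer of $X_L$ has maximal rank and contains the subtorus of $H_k$ lying over the image of $\mu$. So it has a maximal torus defined over $\mathbf F_q$ containing that subtorus. Such a torus lies in $L_k$.

Suppose that $n=0$. By $(*)$, a nonzero intertwining map factors through the $N^+(\mathbf F_q)$-coinvariants of $\tau'$ and has image in the $N^-(\mathbf F_q)$-invariants of $\tau$. It is $L(\mathbf F_q)$-equivariant. So $\tau$ and $\tau'$ both occur in representations parabolically induced from one irreducible representation of $L(\mathbf F_q)$. If that representation is in the series of $s\in L^*(\mathbf F_q)$, then $s$ lies in both orbits. It also lies in a maximal torus of $L^*$ defined over $\mathbf F_q$. This proves (a).

By (a), $n$ is the level of $\tau$, so 3.3(b) applies. Applying it to the torus given by 3.3(a) for $\tau'$, we obtain 3.2(a). The torus in (a) has a type which fixes $\lambda$. Hence, by 3.3(b), some element of $W_\xi w$ fixes a $W$-conjugate of $\lambda$. This conjugate is congruent to $\lambda$ modulo $Y_{sc}$, which gives 3.2(b). The proposition is proved.

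## 4. Reduction to unipotent representations

**4.1.** The representation $V$ is *unipotent* if, for some facet $F$, the $\bar P_F$-module $V^{U_F}$ has a unipotent constituent. In that case all constituents of $V^{U_F}$ are unipotent, for every $F$. This follows from the uniqueness up to association of the depth zero cuspidal types in $V$, see [MP] and [KL2, §3].

If $t_i\in H_i(K)$ is elliptic for each $i$, we write $[t_1,\dots,t_r]$ for the image of $(t_1,\dots,t_r)$ in $G(K)_{ell}$. We say that this element has *type $c$* (resp. *type $c'$*) if every $t_i$ is very regular of that type.

**Theorem 4.2.** *Assume that $q>2$ if $G$ has a factor of type $G_2$. If $\phi_V$ has no zero on $G(K)_{ell}$, then a twist of $V$ is unipotent. If all factors of $G$ are of the second kind, it is enough that $\phi_V$ be nonzero at one element of type $c$ and at one element of type $c'$.*

**4.3.** Let $\gamma\in G(K)_{rs}$ lie in a compact subgroup $J$. Choose a compact open subgroup $U$, normalized by $J$, such that $\gamma U\subset G(K)_{rs}$ and $\phi_V$ is constant on $\gamma U$. Integrating over this coset gives
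$$\phi_V(\gamma)=\mathrm{tr}(\gamma,V^U).\tag{a}$$
Decomposing $V^U$ into irreducible pieces, we deduce:

(b) *Let $J_i$ be a compact open subgroup of $H_i(K)$ and let $t_i\in J_i$ be elliptic. If $\phi_V([t_1,\dots,t_r])\ne0$, then $V$ contains an irreducible representation $\tau_1\boxtimes\dots\boxtimes\tau_r$ of $\prod J_i$ with $\mathrm{tr}(t_i,\tau_i)\ne0$ for all $i$.*

Let $H$ be a factor and let $g\mapsto g_{ad}$ be the natural map $G(K)\to H_{ad}(K)$. Let $\tau,\tau'$ be irreducible representations of $\mathcal H$ and let $h\in H_{ad}(K)$. Suppose that subspaces $E,E'$ of $V$ afford $\tau$ and ${}^h\tau'$. Let $e:V\to E$ be an $\mathcal H$-equivariant projection. The subspace $gE'$ affords ${}^{g_{ad}h}\tau'$, and these subspaces span $V$. Hence:

(c) *we have $e(gE')\neq0$ for some $g\in G(K)$, and for every such $g$ the element $g_{ad}h$ intertwines $\tau'$ with $\tau$.*

**Lemma 4.4.** *Every coset of $G(K)'$ in $G(K)$ meets $G(K)_{ell}$.*

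*Proof.* We first note that for every $n$, each $a\in K^*$ is a norm from some separable field extension of degree $n$. Using towers of extensions we may assume that $n$ is prime. If $n$ divides the valuation of $a$, take the unramified extension. Otherwise adjoin a root of $x^n+bx+(-1)^na$, where $b\ne0$ is small. This polynomial is irreducible by its Newton polygon, and its derivative is nonzero.

There is a split connected reductive subgroup $M\supset T$, of the same semisimple rank as $G$, all of whose factors have type $A$. Indeed, $C_n$ contains $nA_1$; $D_n$ contains a sum of copies of $D_2$ and $D_3$ of rank $n$; $B_n$ contains $D_n$; and $G_2,F_4,E_6,E_7,E_8$ contain $A_2,4A_1,3A_2,A_7,A_8$. All these subsystems are closed.

Let $g\in T(K)$ represent the given coset. Apply the first remark to the determinants of matrices representing the image of $g$ in $M_{ad}(K)=\prod PGL_{n_j}(K)$. We find $m$ in the image of $\prod SL_{n_j}(K)$ such that $gm$ lies in a maximal $K$-torus $S$ of $M$ which is anisotropic modulo the centre of $M$. Then $m\in G(K)'$, and $S$ is anisotropic modulo the centre of $G$.

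Let $\tilde S$ be the corresponding maximal torus of $\tilde G$. Since $\tilde S(K)$ is Zariski dense in $\tilde S$, some translate of $gm$ by the image of $\tilde S(K)$ is regular. $\square$

**4.5.** We prove Theorem 4.2. Let $[t_1,\dots,t_r]$ be an element of type $c$ at which $\phi_V$ is nonzero; such elements exist by Lemma 2.3. Let $\tau_1\boxtimes\dots\boxtimes\tau_r$ be given by 4.3(b) with $J_i=H_i(\mathcal O)$. We show:

(a) *each $\tau_i$ is unipotent.*

Suppose that $\tau=\tau_i$ is not unipotent. Set $H=H_i$, $t=t_i$, and let $\xi$ be given by Proposition 3.2 with $w=c$.

Assume that $H$ is of the second kind. Apply 4.3(b) to an elliptic element at which $\phi_V$ is nonzero and whose $i$-th component is very regular of type $c'$. We find in $V$ an irreducible representation $\tau'$ of $\mathcal H$ with nonzero trace at that component. By 4.3(c) and 3.2(a), the coset $W_\xi c$ contains a conjugate of $c'$. This contradicts 2.2(a).

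Assume that $H$ is of the first kind. Let $\Lambda$ be as in 2.2(b) and let $\kappa_\Lambda:H_{ad}(K)\to Y_{ad}/\Lambda$ be induced by $\kappa$. There are two cases.

Suppose first that $g\mapsto\kappa_\Lambda(g_{ad})$ is nontrivial on $G(K)$. Let $\omega$ be a nontrivial character of $G(K)$ which factors through this map. Take $h=1$ and $E'=E$ in 4.3(c). By 3.2(b) and 2.2(b), we have $e(gE)=0$ unless $\omega(g)=1$.

Choose $v\in E$ and a linear form $l$ on $E$ with $l(v)\ne0$. The nonzero function $g\mapsto l(e(gv))$ is unchanged on multiplication by $\omega$. Its right translates therefore span a representation isomorphic both to $V$ and to $V\otimes\omega$. Hence $\phi_V=\omega\phi_V$. Since $\omega$ is trivial on $G(K)'$, Lemma 4.4 gives an elliptic zero of $\phi_V$, a contradiction.

Suppose next that $\kappa_\Lambda(g_{ad})=0$ for all $g\in G(K)$. Choose $h\in H_{ad}(K)$ with $\kappa_\Lambda(h)\ne0$. Apply 4.3(b) with $t_i$ and $J_i$ replaced by $hth^{-1}$ and $h\mathcal Hh^{-1}$. We find that $V$ contains ${}^h\tau'$ for some irreducible representation $\tau'$ of $\mathcal H$ with $\mathrm{tr}(t,\tau')\ne0$. By 4.3(c), some $g_{ad}h$ intertwines $\tau'$ with $\tau$. Then 3.2(b) and 2.2(b) give $\kappa_\Lambda(h)=\kappa_\Lambda(g_{ad}h)=0$, a contradiction. This proves (a).

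By (a) and [DL, 7.10], the representation $\tau_1\boxtimes\dots\boxtimes\tau_r$ is the pullback of a unipotent representation $\rho$ of $G(\mathbf F_q)$. The space $\mathrm{Hom}_{\tilde G(\mathcal O)}(\rho,V)$ is a nonzero smooth representation of the cokernel of $\tilde G(\mathcal O)\to G(\mathcal O)$. This cokernel is compact and abelian, so the space contains a character. By 1.3 that character extends to a character $\chi$ of $G(K)$. Then $V\otimes\chi^{-1}$ contains $\rho$, so it is unipotent. Theorem 4.2 is proved.

## 5. Calculation of $\phi_V$ at affine generic elements

**Lemma 5.1.** *The fixed point set in $\mathcal B$ of an affine generic element $u$ is $\bar C$. If $u\in G(K)_{rs}$, then $u$ is elliptic.*

*Proof.* Suppose that $u$ fixes a point outside $\bar C$. Then it fixes the segment joining a point of $C$ to that point. Let $F\subset\bar C$ be the facet at which the segment leaves $\bar C$, and let $F'$ be the facet which it then enters. We have $u\in P_{F'}\subset P_F$.

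A regular unipotent element lies in a unique Borel subgroup. So the parabolic subgroup $P_{F'}/U_F$ of $\bar P_F$ contains $P_C/U_F$. This means that $F'\subset\bar C$, a contradiction.

The centralizer of $u$ in $G(K)$ preserves the bounded set $\bar C$, so it is compact modulo the centre. The second assertion follows. $\square$

**Proposition 5.2.** *Let $V$ be unipotent and let $u\in G(K)_{rs}$ be affine generic. Set*
$$\epsilon(V)=\sum_{F\subset\bar C}(-1)^{\dim F}\dim V^{P_F}.$$

(a) *We have $\phi_V(u)=\sum_{F\subset\bar C}(-1)^{\dim F}\mathrm{tr}(u,V^{U_F})$.*

(b) *If $p$ is good for $G$, then $\phi_V(u)=\epsilon(V)$.*

*Proof.* Part (a) is an instance of the fixed point formulas of [SS], [MS]. We deduce it from the following result [MS, Theorem 2.4]. If $\Sigma$ is a finite convex subcomplex of $\mathcal B$, then the cellular chain complex of $\Sigma$ with coefficients $F\mapsto V^{U_F}$ is a resolution of $V_\Sigma=\sum_{F\subset\Sigma}V^{U_F}$.

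Choose an open normal subgroup $U$ of $P_C$ which is contained in $U_F$ for all $F\subset\bar C$ and for which 4.3(a) holds with $\gamma=u$. The fixed point sets of the open normal subgroups of $P_C$ are finite convex $P_C$-stable subcomplexes which exhaust $\mathcal B$. Since $V$ is irreducible, it is the sum of all the $V^{U_F}$. So one of these subcomplexes, say $\Sigma$, satisfies $V^U\subset V_\Sigma$.

Every $g\in uU$ is affine generic, and has the same image as $u$ in $\bar P_F$ for $F\subset\bar C$. By Lemma 5.1 and the Hopf trace formula, $\mathrm{tr}(g,V_\Sigma)$ equals the right side of (a). The average of $\mathrm{tr}(g,V_\Sigma)$ over $uU$ is $\mathrm{tr}(u,V^U)=\phi_V(u)$. This proves (a).

If $p$ is good for $G$, it is good for each $\bar P_F$. In good characteristic a nontrivial unipotent character vanishes at regular unipotent elements. For adjoint groups this is in [GLL] and [DL, §10], and the general case follows by [DL, 7.10]. By 4.1 we get $\mathrm{tr}(u,V^{U_F})=\dim V^{P_F}$, which proves (b). $\square$

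**Lemma 5.3.** *If $\epsilon(V)\ne0$, then $V$ is a twist of a generalized Steinberg representation.*

*Proof.* We use the standard cohomological argument, compare [BW, X]. Let $A=\mathbf C[Y/Y']$. This is the representation of $G(K)$ compactly induced from the trivial representation of $G(K)^0$. Since $\mathcal B$ is contractible, compact induction of its cellular chain complex from $G(K)^0$ gives a projective resolution of $A$. By 1.3, its $j$-th term is $\bigoplus\mathrm{ind}_{P_F}^{G(K)}\mathbf C$, the sum being over the facets $F\subset\bar C$ of dimension $j$. Hence the spaces $\mathrm{Ext}^j_{G(K)}(A,V)$ are finite dimensional, and their Euler characteristic is $\epsilon(V)$.

One of these spaces is therefore nonzero. It contains an eigenvector for the commutative ring $\mathrm{End}_{G(K)}(A)=A$. The eigenvalue is a character $\chi$ of $Y/Y'$, which we view as a character of $G(K)$.

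The Bernstein centre [Be] acts on the representation $A$ through a homomorphism to the ring $A$. So it acts on our eigenvector by the same character as on the quotient $\chi$ of $A$. But its actions on an Ext group through the two arguments coincide. Thus it acts by the same character on $V$ and on $\chi$. It follows that $V$ and $\chi$ have the same cuspidal support, that is, $V$ is a subquotient of $\chi\otimes C^\infty(B(K)\backslash G(K))$. $\square$

**Theorem 5.4.** *Assume that $p$ is good for $G$. The following conditions on $V$ are equivalent:*

(i) *$\phi_V$ has no zero on $G(K)_{ell}$;*

(ii) *$V$ is a twist of a generalized Steinberg representation.*

*Assume in addition that $G$ has no factor of type $A_n$, $B_2$ or $D_4$. Fix an element $\gamma$ of type $c$, an element $\gamma'$ of type $c'$ and an affine generic element $u\in G(K)_{rs}$. Then these conditions are also equivalent to*

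(iii) *$\phi_V(\gamma)\,\phi_V(\gamma')\,\phi_V(u)\ne0$.*

**5.5.** We prove the theorem. The three conditions are unchanged by twisting. Assume (i), or assume (iii) under the additional hypothesis. By Theorem 4.2 we may take $V$ to be unipotent. In either case $\phi_V$ is nonzero at some affine generic element of $G(K)_{rs}$, by Lemma 5.1. Then $\epsilon(V)\ne0$ by 5.2(b), and (ii) follows from Lemma 5.3.

The converse is well known. By Casselman's description [BW, X.4], the generalized Steinberg representations $\mathbf S_Q$ are indexed by the parabolic subgroups $Q\supset B$. The composition factors of $C^\infty(Q(K)\backslash G(K))$ are the $\mathbf S_{Q'}$ with $Q'\supset Q$, each occurring once. By inversion, $\mathbf S_Q$ is a sum with signs $\pm1$ of the representations $C^\infty(Q'(K)\backslash G(K))$ with $Q'\supset Q$.

If $Q'\ne G$, an elliptic element has no fixed point on $Q'(K)\backslash G(K)$, so the corresponding character vanishes there. Hence the character of $\mathbf S_Q$ is $\pm1$ on $G(K)_{ell}$. Thus (ii) implies (i). Since $\gamma,\gamma',u$ are elliptic, (i) implies (iii). Theorem 5.4 is proved.

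**Corollary 5.6.** *Assume that $G$ has exactly one factor and that $p$ is good for $G$. If $V$ is unitary, and is neither one dimensional nor a twist of the Steinberg representation, then $\phi_V$ vanishes at some element of $G(K)_{ell}$.*

*Proof.* Otherwise $V=\chi\otimes\mathbf S_Q$ by Theorem 5.4. The character $\chi$ is unitary on the centre, hence unitary. So $\mathbf S_Q$ is unitary. By Casselman's theorem ([C], [BW, XI.4]) this forces $Q=G$ or $Q=B$. $\square$

In view of [R], the two excluded families are exactly the unitary $V$ for which $\phi_V$ has no zero on $G(K)_{rs}$.

## 6. Square integrable representations

**Theorem 6.1.** *Assume that $K$ has characteristic zero and that $q>3$; the prime $p$ is arbitrary. If $V$ is square integrable modulo the centre and $\phi_V$ has no zero on $G(K)_{ell}$, then $V$ is a twist of the Steinberg representation.*

**6.2.** We use the orthogonality relations of [SS, III.4] and [Cl], which hold for any connected semisimple group over $K$. There is a measure on the set of elliptic conjugacy classes, positive on nonempty open sets, such that for representations $V_1,V_2$ of finite length
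$$\int\phi_{V_1}(\gamma^{-1})\phi_{V_2}(\gamma)\,d\gamma=\sum_j(-1)^j\dim\mathrm{Ext}^j(V_1,V_2).\tag{a}$$
The total mass is $1$, and the irreducible square integrable characters are orthonormal.

By Theorem 4.2 we may assume that $V$ is unipotent. Let $Z$ be the connected centre of $G$. Then $Z(\mathcal O)$ acts trivially on $V$. After a further twist by a character of $Y/Y'$, all of $Z(K)$ acts trivially. So $V$ is a square integrable representation of the semisimple group $(G/Z)(K)=G(K)/Z(K)$. We apply Burnside's arithmetic argument to this group.

Elliptic elements of this group lie in compact subgroups. By 4.3(a), each value $\phi_V(\gamma)$ at an elliptic element is a sum of roots of unity, and $\phi_V(\gamma^{-1})$ is its complex conjugate. Conjugating $V$ by an automorphism of $\mathbf C$ conjugates these values, and does not change the right side of (a) for $V_1=V_2=V$. Hence
$$\int|\sigma(\phi_V(\gamma))|^2\,d\gamma=1\qquad\text{for all }\sigma\in\mathrm{Gal}(\mathbf Q^{ab}/\mathbf Q).$$

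Let $m(\gamma)$ be the average of $|\sigma(\phi_V(\gamma))|^2$ over $\sigma$. Then $m$ is locally constant and $\int m(\gamma)\,d\gamma=1$. Since $\phi_V(\gamma)$ is a nonzero algebraic integer, the inequality between the arithmetic and geometric means gives $m(\gamma)\ge1$. Equality holds only if all conjugates of $\phi_V(\gamma)$ have absolute value $1$. The total mass is $1$, so equality holds everywhere. By Kronecker's theorem:

(b) *all values of $\phi_V$ on $G(K)_{ell}$ are roots of unity.*

Let $u\in G(K)_{rs}$ be affine generic, and let $\mathfrak P$ be a prime over $p$ in the ring of algebraic integers. The image of $u$ in $\bar P_F$ has $p$-power order, so $\mathrm{tr}(u,V^{U_F})\equiv\dim V^{U_F}\pmod{\mathfrak P}$. For $q>3$, every nontrivial unipotent character of a split reductive group over $\mathbf F_q$ has degree divisible by $p$ [Ma, Theorem 6.8]. Hence $\dim V^{U_F}\equiv\dim V^{P_F}\pmod p$.

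Now 5.2(a) gives $\phi_V(u)\equiv\epsilon(V)\pmod{\mathfrak P}$. By (b), $\epsilon(V)\ne0$. By Lemma 5.3 and 5.5, $\phi_V$ agrees on $G(K)_{ell}$, up to sign, with the character of a twist of the Steinberg representation. By orthonormality $V$ is that twist. Theorem 6.1 is proved.

**6.3.** We end with an example showing that Theorems 5.4 and 6.1 do not extend as stated to all reductive groups. Let $K$ have characteristic zero and let $p$ be odd. Let $D,D'$ be central division algebras over $K$ of degrees $2$ and $6$. Let $\mathcal X$ be the group of the four characters of $K^*/K^{*2}$. We use them for twisting by way of the reduced norm.

Take a character of $\mathbf F_{q^2}^*$ of order $2(q-1)$. Inflate it to $\mathcal O_D^*$, extend it trivially to $\varpi^{\mathbf Z}$, and induce to $D^*$. We obtain an irreducible representation $\rho$ of dimension $2$, on which $SL_1(D)$ acts by a nontrivial character. It is isomorphic to its twists by $\mathcal X$, and the intertwining operators for two generators of $\mathcal X$ anticommute.

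Their third tensor powers anticommute as well. Let $\Pi$ be the unique irreducible subrepresentation of the representation of $GL_3(D)$ obtained by normalized induction from $\rho|\cdot|\otimes\rho\otimes\rho|\cdot|^{-1}$. It is square integrable modulo the centre, and it inherits two anticommuting invertible operators with scalar squares which commute with $SL_3(D)$. So its restriction to $SL_3(D)$ has the form $V\oplus V$, where $V$ is a finite sum of square integrable representations.

The Jacquet–Langlands correspondence [DKV] matches $\Pi$ with a representation $\rho'$ of $D'^*$ which is isomorphic to its twists by $\mathcal X$. By the explicit form of the correspondence in level zero [SZ], $\rho'$ has dimension $2$. Hence $\rho'\otimes\check\rho'=\bigoplus_{\chi\in\mathcal X}\chi$, and $|\mathrm{tr}\,\rho'|=2$ on elements of reduced norm $1$.

It follows that $|\phi_V|=1$ on the elliptic set of $SL_3(D)$. By the orthogonality relations in 6.2, $V$ is irreducible. The group $SL_1(D)^3$ acts nontrivially on its Jacquet module, so $V$ is not a generalized Steinberg representation. Since $SL_3(D)$ has no nontrivial character, $V$ is not a twist of one either.

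## References

[BMRT] M. Bate, B. Martin, G. Röhrle and R. Tange, *Closed orbits and uniform $S$-instability in geometric invariant theory*, Trans. Amer. Math. Soc. **365** (2013), 3643–3673.

[Be] J. Bernstein, *Le "centre" de Bernstein* (rédigé par P. Deligne), in: Représentations des groupes réductifs sur un corps local, Hermann, 1984, 1–32.

[Bo] C. Bonnafé, *Sur les caractères des groupes réductifs finis à centre non connexe: applications aux groupes spéciaux linéaires et unitaires*, Astérisque **306** (2006).

[BW] A. Borel and N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., Amer. Math. Soc., 2000.

[Bu] W. Burnside, *On an arithmetical theorem connected with roots of unity, and its application to group-characteristics*, Proc. London Math. Soc. (2) **1** (1904), 112–116.

[C] W. Casselman, *A new non-unitarity argument for $p$-adic representations*, J. Fac. Sci. Univ. Tokyo **28** (1981), 907–928.

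[CO] C. Chan and M. Oi, *Characterization of supercuspidal representations and very regular elements*, arXiv:2301.09812.

[Cl] L. Clozel, *Invariant harmonic analysis on the Schwartz space of a reductive $p$-adic group*, in: Harmonic analysis on reductive groups, Progr. Math. **101**, Birkhäuser, 1991, 101–121.

[DKV] P. Deligne, D. Kazhdan and M.-F. Vignéras, *Représentations des algèbres centrales simples $p$-adiques*, in: Représentations des groupes réductifs sur un corps local, Hermann, 1984, 33–117.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. **103** (1976), 103–161.

[GLL] J. A. Green, G. I. Lehrer and G. Lusztig, *On the degrees of certain group characters*, Quart. J. Math. **27** (1976), 1–4.

[GR] B. Gross and M. Reeder, *Arithmetic invariants of discrete Langlands parameters*, Duke Math. J. **154** (2010), 431–508.

[H] Harish-Chandra, *A submersion principle and its applications*, Proc. Indian Acad. Sci. Math. Sci. **90** (1981), 95–102.

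[KL1] J.-L. Kim and G. Lusztig, *On the Steinberg character of a semisimple $p$-adic group*, Pacific J. Math. **265** (2013), 499–509; arXiv:1204.4712.

[KL2] J.-L. Kim and G. Lusztig, *On the characters of unipotent representations of a semisimple $p$-adic group*, Represent. Theory **17** (2013), 426–441; arXiv:1208.0320.

[Ma] G. Malle, *Extensions of unipotent characters and the inductive McKay condition*, J. Algebra **320** (2008), 2963–2980.

[MNO] G. Malle, G. Navarro and J. B. Olsson, *Zeros of characters of finite groups*, J. Group Theory **3** (2000), 353–368.

[MSW] G. Malle, J. Saxl and T. Weigel, *Generation of classical groups*, Geom. Dedicata **49** (1994), 85–116.

[MS] R. Meyer and M. Solleveld, *Resolutions for representations of reductive $p$-adic groups via their buildings*, J. Reine Angew. Math. **647** (2010), 115–150.

[MP] A. Moy and G. Prasad, *Jacquet functors and unrefined minimal $K$-types*, Comment. Math. Helv. **71** (1996), 98–121.

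[R] F. Rodier, *Sur le caractère de Steinberg*, Compositio Math. **59** (1986), 147–149.

[SS] P. Schneider and U. Stuhler, *Representation theory and sheaves on the Bruhat–Tits building*, Publ. Math. IHÉS **85** (1997), 97–191.

[Se] J.-P. Serre, *Zéros de caractères*, arXiv:2312.17551.

[SZ] A. Silberger and E.-W. Zink, *An explicit matching theorem for level zero discrete series of unit groups of $p$-adic simple algebras*, J. Reine Angew. Math. **585** (2005), 173–235.

[Sp] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. **25** (1974), 159–198.
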